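\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\K}{\mathcal K}
\newcommand{\Sin}{S_{\rm in}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Exact quasipatterns of the Swift--Hohenberg equation outside an exponentially small set of parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Iooss and Rucklidge summed the divergent series for $Q$-fold quasipatterns of the Swift--Hohenberg equation into a function that satisfies the equation up to an error $\exp(-c\mu^{-1/4l})$, where $l=\varphi(Q)/2-1$. For $Q=8$, $10$ and $12$ we prove that this function is exponentially close to an exact, locally unique, Gevrey-smooth solution on the same quasilattice. The excluded parameters in $(0,\mu)$ have measure at most $\exp(-c\mu^{-\theta/2})$, for any $\theta<1$. For every even $Q\ge8$ and all small $\mu$, we also reduce the error of the approximate solution to $\exp(-c\mu^{-\theta/2l})$.

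\medskip\noindent AMS: 35B32, 35B36, 35C20, 52C23
\end{abstract}

\section{Introduction}

A quasipattern is a planar pattern with a discrete Fourier spectrum and a rotational symmetry that no periodic pattern can have. Eight-fold and twelve-fold examples appear in Faraday wave experiments \cite{CAL,EF}. The usual mathematical test case is the steady Swift--Hohenberg equation
\begin{equation}\label{SH}
F(u):=(1+\Delta)^2u-\mu u+u^3=0 .
\end{equation}
One looks for small solutions with wavevectors in the group $\Gamma$ generated by $Q$ equally spaced unit vectors. This group is dense in the plane, so the problem has small divisors.

The formal power series solution was studied numerically in \cite{RR}. Iooss and Rucklidge \cite{IR} proved a Gevrey bound for it. They then used a truncated Borel--Laplace transform to build a function $\bar U$ whose residual is of order $\exp(-c\mu^{-1/4l})$.

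Exact solutions for all small $\mu$ were announced by Braaksma, Iooss and Stolovitch \cite{BIS13}, who later reported a gap in the proof. In \cite{BIS17} they used a Nash--Moser scheme to obtain solutions in a Sobolev space, for a set of parameters of \emph{asymptotically full measure}. That approach has been extended to convection \cite{BI} and to superposed hexagonal lattices \cite{IR22}. Time-dependent quasiperiodic solutions are constructed in \cite{MRRZ}.

For the three symmetries $Q=8,10,12$, we sharpen \cite{BIS17} in four respects (Theorem~\ref{main} and Corollary~\ref{cor}):
\begin{itemize}
\item the set of excluded parameters is exponentially small;
\item the solution is Gevrey on the underlying four-torus;
\item the solution is locally unique;
\item the solution is exponentially close to $\bar U$, uniformly in the plane.
\end{itemize}
In particular, for \emph{every} small $\mu$, exponentially small changes of $\bar U$ and of $\mu$ remove the residual altogether. The wavenumber stays equal to $1$, and no transversality hypothesis is made.

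Sections~\ref{s:lattice} and~\ref{s:formal} set up the notation and reduce the linearized operator near the critical wavevectors to a $Q\times Q$ matrix. In section~\ref{s:approx} we almost double the exponent of \cite{IR}, for every even $Q\ge8$ and every small $\mu$ (Theorem~\ref{approx}).

In section~\ref{s:wegner} we show that the small eigenvalues of the linearized operator decrease as $\mu$ increases. The difficulty lies in the phase modes, which are neutral for all $\mu$. At wavenumber $1$, their long-wave behaviour is decided by terms of degree six and ten in the energy. We separate these modes using translated phase derivatives of the pattern. The same device, with the same estimates for equal and distinct offsets, is used by He, Xiao and Cao \cite{HXC} for one-dimensional water waves.

Section~\ref{s:multi} turns eigenvalue bounds into localized approximate inverses. It follows the multiscale method of Bourgain, Goldstein and Schlag \cite{BGS,B}. The count of resonant points is Jarn\'{\i}k's argument \cite{J}. It was used for quasiperiodic operators by Karpeshina and Shterenberg \cite{KS}, and the role played by the absence of line segments is due to Bourgain and Kachkovskiy \cite{BK}. The solution is constructed in section~\ref{s:exact}. Two finite-dimensional lemmas are proved in the Appendices.

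Two questions remain open here. We do not decide whether solutions exist at the excluded parameters. Also, our exact solutions require $l=1$: the count in section~\ref{s:multi} is sublinear only then, and the Appendices treat only these cases. No result of \cite{BIS13,BIS17} is used.

\section{Quasilattices, Diophantine bounds and function spaces}\label{s:lattice}

Let $Q\ge8$ be even. Let $\K=\{k_1,\dots,k_Q\}$ consist of the unit vectors at angles $2\pi(j-1)/Q$, and let $\Gamma$ be the group they generate. We write $N_k$ for the least number of elements of $\K$ with sum $k$, and $\Gamma_N=\{k:N_k\le N\}$. Put $l=\varphi(Q)/2-1$, so that $l=1$ exactly when $Q=8,10,12$. The only points of $\Gamma$ on the unit circle are those of $\K$ \cite[section 2]{IR}.

The group $\Gamma$ has rank $2l+2$, so $\operatorname{card}\Gamma_N\le CN^{2l+2}$. Moreover
\begin{equation}\label{dioph}
|k|\ge N_k^{-l}\quad(k\ne0),\qquad |k\wedge k'|\ge c(N_kN_{k'})^{-l}\quad(k\wedge k'\ne0).
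\end{equation}
Indeed, $|k|^2$ and $k\wedge k'/\sin(2\pi/Q)$ are algebraic integers in the field $\mathbb Q(\cos 2\pi/Q)$, which has degree $l+1$. Their conjugates are bounded by $N_k^2$ and $CN_kN_{k'}$ respectively, and a nonzero norm has modulus at least $1$.

Fix $\theta\in[9/10,1)$. We identify $u=\sum u_ke^{ik\cdot x}$ with its sequence of coefficients, and use the Banach algebras $X_\sigma$, $0\le\sigma\le1$, with norm
\[
\|u\|_\sigma=\sum_{k\in\Gamma}|u_k|\exp(\sigma N_k^\theta).
\]
The $\ell^2$ and $\ell^\infty$ norms are $|\cdot|_2$ and $|\cdot|_\infty$, and $\ip vw=\sum v_kw_k$. We write $1_\Omega$ for restriction to $\Omega\subset\Gamma$, and $\tau_q$ for translation by $q\in\Gamma$. A sequence is \emph{symmetric} if it is invariant under rotation by $2\pi/Q$; it is then even.

The matrices with $\sup_{k'}\sum_k|B_{kk'}|\exp(\sigma N_{k-k'}^\theta)<\infty$ form a Banach algebra $\mathcal M_\sigma$. They act on $X_{\sigma'}$ for $\sigma'\le\sigma$.

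Let $D(k)=(1-|k|^2)^2$ and $V=-\mu+3u^2$. The linearization of \eqref{SH} at $u$ is $H=H(0)$, where
\[
(H(p)v)_k=D(k+p)v_k+(V*v)_k,\qquad p\in\mathbb R^2 .
\]
Note that $H\tau_q=\tau_qH(q)$. For real symmetric $u$, the matrix $H(p)$ is real and self-adjoint.

We work with $\mu\in[\mu_0,2\mu_0]$, where $\mu_0$ is small enough in terms of $Q$ and $\theta$. The positive constants $c,C$ do not depend on $\mu_0$.

\section{Formal power series and the reduced matrix}\label{s:formal}

By \cite[sections 3 and 5]{IR}, equation \eqref{SH} has the formal solution
\[
U=\sqrt{\mu/\beta}\,\sum_{n\ge0}\mu^nU^{(n)},\qquad \beta=3(Q-1),\qquad U^{(0)}=\sum_je^{ik_j\cdot x}.
\]
Each $U^{(n)}$ is real, symmetric and supported in $\Gamma_{2n+1}$. Its norm in the space $\mathcal H_s$ with weight $(1+N_k^2)^{s/2}$, $s>Q/4$, is at most $CK^n(n!)^{4l}$. Because of the support property, the same bound holds in $X_1$ with a larger $K$.

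Choose $n_0=\lfloor c_0\mu_0^{-1/4l}\rfloor$, with $c_0$ so small that $\|\mu^nU^{(n)}\|_1\le Ce^{-n}$ for $n\le n_0$ and $|\mu|\le32\mu_0$. Let $U_*$ be the series truncated at $n=n_0$, and $U_m$ the series truncated at the fixed order $m=40$. For complex $\mu$ within $\mu_0/2$ of $[\mu_0,2\mu_0]$,
\begin{equation}\label{start}
\|F(U_*)\|_1\le\exp(-c\mu_0^{-1/4l}),\qquad \|U_*-U_m\|_1\le C\mu_0^{m+3/2}.
\end{equation}

\paragraph{The reduced matrix.}
Linearize at the formal solution. Given $\xi\in\mathbb R^\K$, solve $H(p)v=0$ off $\K$ with $v=\xi$ on $\K$, order by order in $\mu$. Each order has finite support and is analytic in $p$ near $0$. Let $\Phi(p)\xi$ and $A(p)\xi$ be the truncations at order $\mu^m$ of $v$ and of $1_\K H(p)v$. The matrix $A$ is self-adjoint, and
\begin{equation}\label{Phi}
H(p)\Phi(p)\xi=A(p)\xi+O(\mu^{m+1})|\xi|\qquad\text{when }u=U_m .
\end{equation}

With $\gamma=1/(Q-1)$ we have $V=\mu(-1+\gamma U^{(0)2})+O(\mu^2)$. A nonzero vector is a sum of two unit vectors in at most one unordered way. Hence
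\begin{equation}\label{A}
A=\operatorname{diag}D(k_j+p)+\mu W+O(\mu^2),\qquad
W_{ij}=\begin{cases}\gamma,&k_i=\pm k_j,\\2\gamma,&\text{otherwise.}\end{cases}
\end{equation}
If $\Pi$ denotes the reflection $k\mapsto-k$, then $A(-p)=\Pi A(p)\Pi$ and $\Phi(-p)\Pi=\Pi\Phi(p)$.

\paragraph{Phase modes.}
Multiplication of $u_k$ by an additive map $\lambda:\Gamma\to\mathbb R$ is a derivation. Therefore
\begin{equation}\label{ward}
H(\lambda u)=\lambda F(u).
\end{equation}
Let $\mathcal P\subset\mathbb R^\K$ be the space of restrictions of such maps; its elements are odd. By \eqref{ward}, $A(0)\lambda=0$, and $\Phi(0)\lambda$ is the truncation of $\lambda U/U_{k_1}$.

Write $\xi=\lambda+\xi^\perp$ with $\lambda\in\mathcal P$ and $\xi^\perp\perp\mathcal P$, and set
\[
|\xi|_p^2=|p|^2|\lambda|^2+|\xi^\perp|^2 .
\]
The restriction of the form $A(p)$ to $\mathcal P$ is even in $p$, so
\begin{equation}\label{Abound}
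|\ip{A\xi}{\xi'}|+|\ip{\partial_\mu A\,\xi}{\xi'}|\le C|\xi|_p|\xi'|_p .
\end{equation}
We abbreviate $\ip{A\xi}\xi$ to $A[\xi]$.

\begin{lemma}\label{outer}
There is $K_0$ such that $A(p)\ge c\mu^2$ for $K_0\sqrt{\mu_0}\le|p|\le\mu_0^{1/5}$.
\end{lemma}

\begin{proof}
Let $\pm k_j$ minimize $|k_j\cdot p|$, and let $\xi'$ collect the other components of $\xi$. At those components $D(k_i+p)\ge cK_0^2\mu_0$. One of the two numbers $D(\pm k_j+p)$ is at least $|p|^4$. Also $W[\xi]\ge\frac\gamma2(\xi_{k_j}+\xi_{-k_j})^2-C|\xi'|^2$.

For large $K_0$, the first two terms of \eqref{A} are therefore at least $c\min(|p|^4,\mu)\ge cK_0^4\mu_0^2$. This dominates the remainder.
\end{proof}

For smaller $p$ the matrix has eigenvalues that pass through zero. The following lemma, proved in Appendix~\ref{a:block}, says that they all cross in the same direction.

\begin{lemma}\label{block}
Let $Q\in\{8,10,12\}$ and $|p|\le\mu_0^{1/5}$. Put $\delta_p(\xi)=\sup\{\ip{A(p)\xi}{\xi'}:|\xi'|_p\le1\}$. Then
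\[
\partial_\mu A[\xi]\le-\mu^{15}|\xi|_p^2+\mu^{-15}\delta_p(\xi)^2 .
\]
\end{lemma}

\section{Approximate solutions for every parameter}\label{s:approx}

For $q\in\Gamma$ with $|q|\le\mu_0^{1/5}$, we call $q+\K$ a \emph{cluster}. It is \emph{inner} if $|q|\le K_0\sqrt{\mu_0}$. Let $S$ be the union of all clusters and $\Sin$ the union of the inner ones. By \eqref{dioph}, distinct clusters satisfy $N_{q-q'}\ge c\mu_0^{-1/5l}$, and distinct inner clusters satisfy
\begin{equation}\label{sep}
N_{q-q'}\ge c\mu_0^{-1/2l}.
\end{equation}

\begin{lemma}\label{inverse}
There is $\sigma_*\in(0,1/2]$ with the following property. Let $\sigma\le2\sigma_*$, and let $u$ be real and symmetric with $\|u-U_m\|_\sigma\le C\mu_0^{m+1}$. Then:

(i) $H\ge c\mu$ on $\ell^2(\Gamma\setminus S)$.

(ii) The compression of $H$ to $\Gamma\setminus\Sin$ has an inverse of norm at most $C\mu^{-2}$ in $\mathcal M_\sigma$. The corresponding Schur complement on $\Sin$ is $\mathcal B=\bigoplus_qA(q)+O(\mu^m)$ in $\mathcal M_\sigma$.
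\end{lemma}

\begin{proof}
Let $Y=\{k\notin S:D(k)\le K'\mu\}$, with $K'$ a large constant. Suppose that $k,k'\in Y$ and $k-k'=k_i+k_j\ne0$. Then $k$ is within $O(\sqrt\mu)$ of two unit circles that meet only at $k_i$ and $k_j$. So $k$ is within $O(\mu^{1/4})$ of one of these points, contradicting $k\notin S$.

The compression of $V$ to $Y$ is therefore $(Q\gamma-1)\mu+O(\mu^2)=\gamma\mu+O(\mu^2)$. Splitting $v=v_Y+v'$, we get
\[
H[v]\ge\gamma\mu|v_Y|_2^2+K'\mu|v'|_2^2-C\mu|v'|_2|v|_2-C\mu^2|v|_2^2 ,
\]
which proves (i).

For $u=U_m$, conjugation by $\exp(\kappa N_{k-k_0}^\theta)$ changes $H$ by $O(\kappa\mu)$. For small $\kappa$, the inverse on $\Gamma\setminus S$ thus has entries at most $C\mu^{-1}\exp(-\kappa N_{k-k'}^\theta)$. With $\sigma_*=\kappa/4$, its norm in $\mathcal M_\sigma$ is at most $C/\mu$. A Neumann series extends this bound to the given $u$.

The support of $\tau_q\Phi(q)\xi$ meets only one cluster. By \eqref{Phi}, the Schur complement on $S$ is therefore $\bigoplus A(q)+O(\mu^m)$. Eliminating the clusters that are not inner, by Lemma~\ref{outer}, gives (ii).
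\end{proof}

Let $\Omega\subset\Gamma$ be rotation invariant. An \emph{approximate inverse on $\Omega$ with bound $T\ge1$} is a real linear map $G$, from symmetric sequences supported in $\Omega$ to symmetric sequences, such that in $X_\sigma$
\begin{equation}\label{ai}
\|G\|\le T,\qquad\|HG\|\le T,\qquad\|1_\Omega HG-I\|\le\tfrac12 .
\end{equation}

\begin{lemma}\label{newton}
Let $u(\mu)$ be symmetric, holomorphic on a disc and real for real $\mu$, with $\|u\|_\sigma\le1$ and $\|F(u)\|_\sigma\le r$. Suppose that one map $G$ satisfies \eqref{ai} on the whole disc, and that $T^2r$ is small. Then there is a symmetric holomorphic $v$, real for real $\mu$, with
\[
1_\Omega F(u+v)=0,\qquad\|v\|_\sigma\le4Tr,\qquad\|F(u+v)\|_\sigma\le CTr .
\]
\end{lemma}

\begin{proof}
The map $h\mapsto h-1_\Omega F(u+Gh)$ is a contraction of the ball $\|h\|_\sigma\le4r$, uniformly in $\mu$. Take $v=Gh$ at its fixed point.
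\end{proof}

From now on $\sigma_j=\sigma_*(1+2^{-j})$.

\begin{theorem}\label{approx}
For every even $Q\ge8$ and every small $\mu>0$, there is a real symmetric $u^0$ with
\[
\|u^0-U_*\|_{\sigma_0}\le\exp(-c\mu^{-1/4l}),\qquad\|F(u^0)\|_{\sigma_1}\le\exp(-c\mu^{-\theta/2l}).
\]
\end{theorem}

\begin{proof}
Take $\Omega_0=(\Gamma\setminus\Sin)\cup\K$. By \eqref{A} and Lemma~\ref{inverse}, the diagonal block $\mathcal B(0)$ multiplies the symmetric vector on $\K$ by $2\mu+O(\mu^2)$. So, at $u=U_*$, the compression of $H$ to symmetric sequences on $\Omega_0$ has an inverse of norm at most $C\mu_0^{-3}$.

Cut $[\mu_0,2\mu_0]$ into equal intervals $J_0$ of length between $\rho_0/2$ and $\rho_0=\mu_0^4$. The inverse at a point $\hat\mu_0\in J_0$ satisfies \eqref{ai} for $|\mu-\hat\mu_0|<4\rho_0$, with $T_0=C\mu_0^{-3}$.

Lemma~\ref{newton} and \eqref{start} give $u^0$ on this disc. Its residual is bounded in $X_{\sigma_0}$ and supported in $\Sin\setminus\K$. The estimate in $X_{\sigma_1}$ now follows from \eqref{sep}.
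\end{proof}

\section{Variation of the small eigenvalues}\label{s:wegner}

From here on $Q\in\{8,10,12\}$, so $l=1$ and $\operatorname{card}\Gamma_N\le CN^4$. We call $\mu$ \emph{$(N,\eta)$-resonant} if there is a real $v$, supported in $\Gamma_N\setminus\K$, with $|v|_2=1$ and $|Hv|_2\le\eta$.

\begin{proposition}\label{wegner}
Let $\eta\le(\mu_0/N)^{100}$. Let $u(\mu)$ be real, symmetric and $C^2$ on an interval $J\subset[\mu_0,2\mu_0]$, with
\begin{equation}\label{hyp}
\|\partial_\mu^i(u-U_m)\|_{\sigma_*}\le C\mu_0^{m+1-i}\quad(i\le2),\qquad\|\partial_\mu^iF(u)\|_{\sigma_*}\le\eta\quad(i\le1).
\end{equation}
Then the $(N,\eta)$-resonant parameters in $J$ have measure at most $\eta^{1/5}$.
\end{proposition}

\begin{proof}
Put $\epsilon=\mu_0^{m-1}$ and $\eta'=\eta/\mu_0^2$. Weighted norms in this proof are taken with $\sigma=\sigma_*/2$, which absorbs polynomial factors in $N_k$.

\emph{First step: an adapted basis.} For $\xi=\lambda+\xi^\perp$, set
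\[
\chi^\lambda=\lambda u/u_{k_1}-\Phi(0)\lambda,\qquad\Psi(p)\xi=\Phi(p)\xi+\chi^\lambda .
\]
The sequence $\chi^\lambda$ is odd and vanishes on $\K$. Both it and its $\mu$-derivative are $O(\epsilon)|\lambda|$.

Write $H(p)\Psi(p)=A(p)+e(p)$. By \eqref{Phi} and \eqref{hyp}, the remainder $e$ and its first two $p$-derivatives are $O(\epsilon)$. By \eqref{ward}, $e(0)\lambda=O(\eta')|\lambda|$. Hence
\begin{equation}\label{e}
\|e(p)\xi\|_\sigma\le C\epsilon|\xi|_p+C\eta'|\xi| .
\end{equation}
The same statements hold for $\partial_\mu e$.

Every $v\in\ell^2$ can be written uniquely as
\begin{equation}\label{dec}
v=\sum_q\tau_q\Psi(q)\xi_q+w,\qquad 1_Sw=0,
\end{equation}
where $q$ runs over the clusters. Indeed $1_Sv=(I+O(\epsilon))\xi$, and the perturbation has a rapidly decaying convolution majorant. For the same reason, a unit vector $v$ supported in $\Gamma_N$ satisfies
\begin{equation}\label{moment}
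|\xi|_2+|w|_2\le C,\qquad\sum N_q^2|\xi_q|^2\le CN^2 .
\end{equation}
Define the seminorm $E(v)$ by $E(v)^2=\sum|\xi_q|_q^2+|w|_2^2$.

\emph{Second step: the quadratic form.} We claim that
\begin{equation}\label{form}
\ip{Hv}{v'}=\sum_q\ip{A(q)\xi_q}{\xi_q'}+\ip{Hw}{w'}+O\big(\epsilon E(v)E(v')+\eta'|v|_2|v'|_2\big).
\end{equation}
We also claim that the $\mu$-derivative of the remainder, at fixed $\xi,w,\xi',w'$, obeys the same bound. There are three kinds of terms.

The pairing of a cluster term with $w$ or $w'$ involves only $e$, and is controlled by \eqref{e}.

For two distinct clusters, use the symmetry of $H$ to let it act on the one with the smaller offset, say $|q|\le|q'|$. The pairing equals
\[
\ip{\tau_qA(q)\xi_q}{\tau_{q'}\chi^{\lambda'}}+\ip{\tau_qe(q)\xi_q}{\tau_{q'}\Psi(q')\xi'_{q'}} .
\]
It is bounded by $C(\epsilon|\xi_q|_q+\eta'|\xi_q|)\,|\xi'_{q'}|\exp(-cN_{q-q'}^\theta)$. Since $|q'|\ge|q-q'|/2$, \eqref{dioph} gives $|\xi'_{q'}|\le2N_{q-q'}|\xi'_{q'}|_{q'}$. Schur's test sums these terms.

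For $q=q'$, the remainder is the symmetric form $\ip{e(q)\xi}{\Psi(q)\xi'}$. If one argument is orthogonal to $\mathcal P$, apply \eqref{e} to the other. If both lie in $\mathcal P$, the form is even in $q$. It is $O(\eta')$ at $q=0$ and has second derivatives $O(\epsilon)$, so it is $O(\epsilon|q|^2+\eta')$.

Each estimate holds equally after one $\mu$-derivative. This proves the claims.

\emph{Third step: monotonicity.} Let $v$ be as in the definition of resonance, and write $E=E(v)$. For $q\ne0$ we have $|\xi_q|\le N_q|\xi_q|_q$. So \eqref{moment} and Cauchy--Schwarz give $\sum_{q\ne0}|\xi_q|^2\le CNE$. Since $v$ vanishes on $\K$, the same bound holds for $|\xi_0|^2$. Thus $1\le C(NE+E^2)$, and
\begin{equation}\label{Elow}
E\ge c/N .
\end{equation}

Choose $\xi_q'$ with $|\xi'_q|_q=\delta_q(\xi_q)$ and $\ip{A(q)\xi_q}{\xi_q'}=\delta_q(\xi_q)^2$, taking $\xi_0'\perp\mathcal P$. Take $w'=w$. By \eqref{Abound} and \eqref{moment}, $E(v')\le CE$ and $|v'|_2\le CN$. Then \eqref{form} and Lemma~\ref{inverse}(i) give
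\[
\sum\delta_q(\xi_q)^2+c\mu|w|_2^2\le CN\eta'+C\epsilon E^2 .
\]

Now differentiate \eqref{form} with $v'=v$, at fixed $\xi$ and $w$. The left side gives $\partial_\mu H[v]+O(\eta)$. By Lemma~\ref{block} and the last inequality,
\[
\partial_\mu H[v]\le-\mu^{15}E^2+C\mu^{-15}(N\eta'+\epsilon E^2).
\]
Using \eqref{Elow}, we conclude that
\begin{equation}\label{virial}
\partial_\mu H[v]\le-c\mu_0^{15}N^{-2}.
\end{equation}

\emph{Fourth step: counting.} Take a subinterval of length $\eta^{1/4}$, and let $H'$ be $\partial_\mu H$ at one of its points. Consider resonant parameters $\mu_i$ in it, at mutual distances at least $\eta^{1/2}$, with vectors $v_i$. We have $|\ip{(H(\mu_i)-H(\mu_j))v_i}{v_j}|\le2\eta$, and $\partial_\mu^2H$ is bounded. Hence $|\ip{H'v_i}{v_j}|\le C\eta^{1/4}$ for $i\ne j$.

By \eqref{virial}, the matrix $\ip{H'v_i}{v_j}$ is strictly diagonally dominant for any family of at most $1+\operatorname{card}\Gamma_N$ such vectors. The vectors are then independent, so there are at most $\operatorname{card}\Gamma_N$ of them. The resonant set in $J$ therefore has measure at most $CN^4\eta^{1/2}\eta^{-1/4}\le\eta^{1/5}$.
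\end{proof}

\section{Multiscale estimates}\label{s:multi}

In this section $V$ is any real even sequence with $\|V\|_{\sigma_*}\le\varepsilon_0$. The parameter $\mu$ plays no role.

\begin{proposition}\label{multi}
There are $\varepsilon_0$ and $M_*$ such that the following holds for all $M\ge M_*$ and $p\in\mathbb R^2$. Suppose that $|H(p)v|_2\ge\exp(-M^{1/50})|v|_2$ for every $v$ supported in $\Gamma_M$. Then there is a real $g$ supported in $\Gamma_M$ with
\[
|g|_2\le\exp(M^{4/5}),\qquad\|H(p)g-\delta_0\|_0\le10^{-3}.
\]
\end{proposition}

Here $\delta_k$ is the unit sequence at $k$. Put $t_M=\exp(M^{4/5})$ and $|r|_*^2=\sum(1+N_k)^{10}|r_k|^2$, and define
\[
f_M(p)=\min\{t_M^{-2}|g|_2^2+|H(p)g-\delta_0|_*^2:\ \operatorname{supp}g\subset\Gamma_M\}.
\]
Fix $\tau$ by $\sqrt\tau\sum(1+N_k)^{-5}=10^{-3}$. The conclusion of the Proposition follows from $f_M(p)<\tau$.

The function $f_M$ is nonincreasing in $M$. It is the minimum of a quadratic polynomial in $g$ whose coefficients are polynomials in $p$. It is therefore a rational function of $p$, of degree at most $CM^4$, with positive denominator.

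We prove by induction, for all $M$ above a fixed $M_b$, the statement
\begin{equation}\tag{$L_M$}
\{f_M\ge\tau/4\}\ \text{meets every line in measure at most }\exp(-M^{1/50}).
\end{equation}

The choice $g=\delta_0/D(p)$ gives $f_M(p)\le(t_M^{-2}+C\varepsilon_0^2)/D(p)^2$. So this set lies in the disc $|p|\le2$. If $\varepsilon_0\le1/t_{M_*}$ and $M\le M_*$, it lies in $\{D\le C/t_M\}$, which meets lines in measure at most $Ct_M^{-1/4}$. Thus $(L_M)$ holds for $M_b\le M\le M_*$. We are still free to take $M_*$ as large as we wish.

\begin{lemma}\label{count}
There is a constant $C_1$ with the following property. Let $M\le R\le M^K$, with $M$ large in terms of $K$. Assume $(L_M)$ and $(L_{M'})$, where $M'=\lfloor M^{1/50}\rfloor$. Then for every $p$,
\[
\operatorname{card}\{k\in\Gamma_R:f_M(p+k)\ge\tau\}\le M^{C_1}R^{2/3}.
\]
\end{lemma}

\begin{proof}
By $(L_M)$, every point of $\{f_M\ge\tau\}$ is within $\zeta=\exp(-M^{1/50})$ of the compact algebraic set $Z=\{f_M=\tau\}$. Cut $Z$ at its singular points, inflection points and points of slope $\pm1$. By B\'ezout's theorem, this gives at most $M^C$ points and arcs. Each arc is the graph, over a coordinate axis, of a convex or concave function of slope at most $1$ in modulus.

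Divide each arc into $O(R^{2/3})$ pieces on which both the abscissa and the slope vary by at most $c'R^{-2/3}$. The $\zeta$-neighbourhood of a piece lies in a parallelogram of area $O(c'^3R^{-2}+\zeta)$. For small $c'$, \eqref{dioph} shows that the points of $p+\Gamma_R$ in this neighbourhood are collinear. They are also separated by at least $1/2R$. It remains to show that there are at most two of them.

Suppose there are three. The difference between the arc and their line is a convex or concave function, and is $O(\zeta)$ at three abscissae separated by $c/R$. It is therefore $O(R\zeta)$ between them. So a segment of length $c/R$ lies within $CR\zeta\le t_{M'}^{-2}$ of $Z$.

If $f_{M'}(p')<\tau/4$ at a point $p'$ of the segment, the same minimizer shows that $f_M\le f_{M'}<\tau$ within distance $t_{M'}^{-2}$ of $p'$. This is impossible. Hence the whole segment lies in $\{f_{M'}\ge\tau/4\}$, contradicting $(L_{M'})$.
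\end{proof}

Now let $N>M_*$, and assume $(L_M)$ for $M_b\le M<N$. Put
\[
M_0=\lfloor N^d\rfloor,\qquad d=\min\Big(\frac1{5000},\frac1{40C_1}\Big),\qquad\varrho=t_{M_0}^{-2}.
\]
Fix $p_0$ with $|p_0|\le3$ and a unit vector $\mathbf e$. Write $H_t=H(p_0+t\mathbf e)$ for complex $|t|\le10\varrho$. By Lemma~\ref{count}, the set
\[
B=\{k\in\Gamma_N:f_{M_0}(p_0+k)\ge\tau\}
\]
has $\nu\le N^{0.7}$ elements.

For $k\in\Gamma_N\setminus B$, let $g_k$ be the minimizer at $p_0+k$, translated by $k$, and put $r_k=\delta_k-H_tg_k$. Then $|r_k(k+j)|\le2\sqrt\tau(1+N_j)^{-5}$. For $N_j>M_0$ we also have $r_k(k+j)=-(V*g_k)(k+j)$.

Introduce the subadditive weight
\[
\omega(j)=\min(N_j/M_0,\ \sigma_*N_j^\theta/2).
\]
Use the first bound on $r_k$ for $N_j\le3M_0$, and the decay of $V$ for larger $N_j$. Since $\theta>4/5$, we find that $|r_k(k+j)|e^{\omega(j)}$ has a majorant, independent of $k$, with sum at most $1/2$.

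Let $\mathcal R$ and $\mathcal G$ be the matrices with rows $1_{\Gamma_N}r_k$ and $g_k$, and with zero rows for $k\in B$. Every $v$ supported in $\Gamma_N$ satisfies $v=\mathcal Rv+\mathcal GH_tv+1_Bv$. Hence
\begin{equation}\label{grushin}
v=\mathcal L(1_Bv)+(I-\mathcal R)^{-1}\mathcal GH_tv,\qquad\mathcal L=(I-\mathcal R)^{-1}1_B,
\end{equation}
and $1_B\mathcal Lz=z$. Define the holomorphic $\nu\times\nu$ matrix
\[
\Sigma(t)=(H_t\mathcal L)^{T}(H_t\mathcal L).
\]
On $\ell^2$ with any of the weights $1$, $e^{\omega}$, $e^{-\omega}$, we have
\[
\|\mathcal L\|\le2,\qquad\|\mathcal G\|\le e^{M_0},\qquad\|H_t\mathcal L\|\le CN^4,\qquad\|\Sigma\|\le CN^8 .
\]
Moreover, for real $t$,
\begin{equation}\label{det}
|H_tv|_2\ge\eta|v|_2\ \text{ for all $v$ supported in }\Gamma_N\quad\Longrightarrow\quad\det\Sigma(t)\ge\eta^{2\nu}.
\end{equation}

\begin{lemma}\label{cramer}
If $t$ is real and $\det\Sigma(t)\ge\exp(-N^{0.76})$, then $f_N(p_0+t\mathbf e)<\tau/4$.
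\end{lemma}

\begin{proof}
Conjugation by a weight does not change a determinant. So with the weight $e^{-\omega}$ we have $\|\Sigma^{-1}\|\le(CN^8)^\nu/\det\Sigma\le\exp(N^{0.77})$.

Apply $(H_t\mathcal L)^TH_t$ to \eqref{grushin}, solve for $1_Bv$, and substitute back. This gives
\[
|v_0|\le|e^{-\omega}v|_2\le\exp(N^{0.78})\,|e^{-\omega}H_tv|_2
\]
for all $v$ supported in $\Gamma_N$. By duality, there is $h$ with $|e^\omega h|_2\le\exp(N^{0.78})$ and $H_th=\delta_0$ on $\Gamma_N$.

Take $g=1_{\Gamma_N}h$. Then
\[
H_tg-\delta_0=1_{\Gamma\setminus\Gamma_N}V*g-1_{\Gamma_N}V*(h-g).
\]
Outside $\Gamma_N$ we have $\omega(j)\ge cN_j^{0.9}$, so $|H_tg-\delta_0|_*\le\exp(-c'N^{0.9})$. Also $|g|_2/t_N\le\exp(N^{0.78}-N^{0.8})$. Both are small.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{multi}]
We first complete the induction. Let $M_1=\lfloor N^{0.01}\rfloor$. Since $CN^4\exp(-M_1^{1/50})<\varrho$, statement $(L_{M_1})$ provides a real $t_1$, with $|t_1|\le\varrho$, such that $f_{M_1}(p_0+t_1\mathbf e+k)<\tau$ for all $k\in\Gamma_N$.

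At this point, \eqref{grushin} at scale $M_1$ holds with $B$ empty. It gives $|H_{t_1}v|_2\ge e^{-M_1}|v|_2$ for $v$ supported in $\Gamma_N$. Put $h=2N^{0.71}$. By \eqref{det}, $\det\Sigma(t_1)\ge e^{-h}$, while $|\det\Sigma|\le e^h$ for $|t|\le10\varrho$.

Cartan's estimate \cite[Lecture 11]{L} states that a holomorphic function with these two properties has modulus at least $e^{-ah}$ on $[-\varrho,\varrho]$, outside a set of measure $C\varrho e^{-ca}$, for every $a\ge1$. Take $a=N^{0.04}$ and apply Lemma~\ref{cramer}. Covering the part of any line in $|p|\le2$ by $O(1/\varrho)$ such intervals proves $(L_N)$.

Finally, suppose that the hypothesis of the Proposition holds at scale $N$. We may assume $|p|\le2$, and we take $p_0=p$. Then \eqref{det} gives $\det\Sigma(0)\ge\exp(-2N^{0.72})$, and Lemma~\ref{cramer} gives $f_N(p)<\tau$. The Proposition follows, after increasing $M_*$ by one.
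\end{proof}

\section{Exact quasipatterns}\label{s:exact}

\begin{theorem}\label{main}
Let $Q\in\{8,10,12\}$ and $\theta\in[9/10,1)$. There are $c,\mu_1>0$ and a set $\mathcal E\subset(0,\mu_1)$ with
\[
\operatorname{meas}\big(\mathcal E\cap(0,\mu)\big)\le\exp(-c\mu^{-\theta/2}),\qquad0<\mu<\mu_1,
\]
such that the following holds. For each $\mu\in(0,\mu_1)\setminus\mathcal E$, equation \eqref{SH} has a real solution $u\in X_{\sigma_*}$, invariant under rotation by $2\pi/Q$, with
\[
\|u-U_*\|_{\sigma_*}\le\exp(-c\mu^{-1/4}).
\]
There is no other symmetric solution $u'$ with $\|u'-u\|_{\sigma_*}\le\mu^4$.
\end{theorem}

\begin{proof}
It suffices to work in $[\mu_0,2\mu_0]$ and then sum over dyadic $\mu_0$. Step $0$ is Theorem~\ref{approx}; call its residual bound $r_0$. Let $c_1>0$ be small, and set
\[
N_1=\lceil\mu_0^{-100/(1-\theta)}\rceil,\quad\eta_1=\exp(-c_1\mu_0^{-\theta/2}),\quad T_1=\eta_1^{-2},\quad\rho_1=\eta_1^3 .
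\]
For $j\ge2$, set
\[
N_j=N_{j-1}^{100},\quad M_j=\lfloor N_{j-1}^{(1-\theta)/2}\rfloor,\quad\eta_j=\exp(-M_j^{1/50}),\quad T_j=e^{M_j},\quad\rho_j=T_j^{-2}.
\]
Put $r_j=\exp(-N_j^{4/5})$ for $j\ge1$. We choose $c_1$ so that $\eta_1^{10}$ exceeds $r_0$. By \eqref{sep}, we may also assume that $\eta_1^{10}$ exceeds the $\mathcal M_{\sigma_1}$ norm of the off-diagonal part of $\mathcal B$ at $u^0$.

\emph{The scheme.} At step $j\ge1$, cut each surviving interval $J_{j-1}$ into equal intervals $J_j$ of length between $\rho_j/2$ and $\rho_j$. Keep $J_j$ if it contains a point $\hat\mu_j$ that is not resonant for $u^{j-1}$. Here resonant means $(2N_1^2,\eta_1)$-resonant if $j=1$, and $(2N_j,\eta_j)$-resonant if $j\ge2$.

On the disc $|\mu-\hat\mu_j|<4\rho_j$ we shall construct a holomorphic $u^j$ with
\begin{equation}\label{ind}
\|u^j-u^{j-1}\|_{\sigma_j}\le4T_jr_{j-1},\qquad\|F(u^j)\|_{\sigma_{j+1}}\le r_j .
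\end{equation}
By Cauchy's inequalities, \eqref{start} and \eqref{ind} imply \eqref{hyp} for $u^j$ on $J_j$, with $\eta=\eta_{j+1}$. They also bound $\partial_\mu V$ on the disc of half the radius, which contains the discs of the next step.

By Proposition~\ref{wegner}, step $j$ discards a set of measure at most $2\eta_j^{1/5}/\rho_{j-1}\le\eta_j^{1/6}$. The sum over $j$ is at most $\exp(-c\mu_0^{-\theta/2})$.

\emph{Step $1$.} Let $\Omega_1$ consist of $\Gamma\setminus\Sin$ and the inner clusters with $N_q\le N_1^2$. We claim that, at $\hat\mu_1$, the diagonal blocks $\mathcal B(q)$ with $0<N_q\le N_1^2$ satisfy $|\mathcal B(q)\xi|\ge\eta_1|\xi|/2$.

Suppose not. Extend $\xi$ by zero to the other inner clusters, and solve $Hv=0$ off $\Sin$. Then $Hv=\mathcal B\xi$, whose off-diagonal part is $O(\eta_1^{10})|\xi|$. By Lemma~\ref{inverse}, cutting $v$ off outside $\Gamma_{2N_1^2}$ changes $v$ and $Hv$ by less than $\eta_1^{10}|\xi|$. So $\hat\mu_1$ would be resonant, and the claim follows.

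The block $\mathcal B(0)$ was treated in Theorem~\ref{approx}. A Neumann series now shows that $H$, compressed to symmetric sequences on $\Omega_1$, has an inverse $G_1$ of norm at most $C\mu_0^{-2}/\eta_1$ in $X_\sigma$, for $0\le\sigma\le\sigma_1$. Lemma~\ref{newton} gives $u^1$. Its residual vanishes on $\Gamma_{N_1^2-1}$, which proves \eqref{ind}.

For $f$ supported in $\Gamma_{N_1}$, the sequence $(HG_1-I)f$ at $\hat\mu_1$ is supported outside $\Gamma_{N_1^2-1}$. Hence, for $\sigma\le\sigma_2$,
\begin{equation}\label{low}
\|(HG_1-I)f\|_\sigma\le T_1\exp(-cN_1^{2\theta}+N_1^\theta)\|f\|_0\le10^{-2}\|f\|_\sigma .
\end{equation}

\emph{Step $j\ge2$.} Let $N_{j-1}<N_k\le N_j$ and $M=M_j$. The set $k+\Gamma_M$ lies in $\Gamma_{2N_j}\setminus\K$. So Proposition~\ref{multi} applies at $\hat\mu_j$ with $p=k$. It gives $g_k$, supported in $k+\Gamma_M$, with $|g_k|_2\le t_M$ and $\|Hg_k-\delta_k\|_0\le10^{-3}$. We choose these vectors equivariantly under rotations. For $\sigma\le\sigma_j$,
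\begin{equation}\label{col}
\|g_k\|_\sigma\le T_j\|\delta_k\|_\sigma,\qquad\|Hg_k-\delta_k\|_\sigma\le10^{-2}\|\delta_k\|_\sigma .
\end{equation}
The first bound is immediate. For the second, the weight on $k+\Gamma_{M^2}$ is at most $e$ times its value at $k$, because $M^2\le N_k^{1-\theta}$. Outside that set only $V*g_k$ contributes. Since $V\in X_{\sigma_{j-1}}$, its relative contribution is at most
\[
CM^2t_M\exp\big(M^\theta-(\sigma_{j-1}-\sigma_j)(M^2/2)^\theta\big),
\]
which is negligible.

Define $G_j$ on $\Omega_j=\Gamma_{N_j}$ by using $G_1$ on $\Gamma_{N_1}$, and the columns $g_k$ of steps $2,\dots,j$ elsewhere. Since the columns of step $i$ were chosen, $V$ has changed by $O(\rho_i+T_ir_{i-1})=o(1/T_i)$. So \eqref{low} and \eqref{col} persist with $1/4$ in place of $10^{-2}$. Thus $G_j$ satisfies \eqref{ai} on the whole disc, for $0\le\sigma\le\sigma_j$.

Lemma~\ref{newton} gives $u^j$. Its residual vanishes on $\Gamma_{N_j}$, so its norm in $X_{\sigma_{j+1}}$ is at most $\exp(-2^{-j-1}\sigma_*N_j^\theta)\le r_j$. This proves \eqref{ind}.

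If $\mu$ survives all steps, then $u^j$ converges in $X_{\sigma_*}$ to a solution $u$ with the stated bound. It is smooth in $x$ because $|k|\le N_k$.

\emph{Uniqueness.} Let $z=u'-u$, and let $H$ be the linearization at $u$. Then $|Hz|_\infty\le C\|z\|_0|z|_\infty$. Each approximate inverse $G_j$, $j\ge0$, satisfies \eqref{ai} for this $H$ with $\sigma=0$.

Let $f$ be the normalized indicator of the orbit of a point $k\in\Omega_j$. Pairing $z$ with $f=HG_jf+(f-HG_jf)$ gives
\[
|z_k|\le T_j|Hz|_\infty+\tfrac12|z|_\infty+T_j\sup_{\Gamma\setminus\Omega_j}|z| .
\]
So whenever $T_j\|z\|_0$ is small, $|z|_\infty\le4T_j\sup_{\Gamma\setminus\Omega_j}|z|$.

This condition holds for $j=0$, and gives $|z|_\infty\le\exp(-c\mu_0^{-\theta/2})$. The bound on $\|z\|_{\sigma_*}$ implies $\|z\|_0\le C|z|_\infty^{1/2}$, so the condition holds for $j=1$ if $c_1$ is small. For $j\ge1$ we obtain $|z|_\infty\le4T_j\exp(-\sigma_*N_j^\theta)$, which implies the condition for $j+1$. Hence $z=0$.
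\end{proof}

The approximate solution of \cite{IR} is
\[
\bar U=\frac1\nu\int_0^{1/K'}e^{-\zeta/\nu}\,\beta^{-1/2}\sum_{n\ge0}\frac{\zeta^{4n+2}}{(4n+2)!}U^{(n)}\,d\zeta,\qquad\nu=\mu^{1/4},
\]
where $1/K'$ is smaller than the radius of convergence of the sum in $\mathcal H_s$.

\begin{corollary}\label{cor}
Let $Q\in\{8,10,12\}$. For every small $\mu>0$ there is $\mu'$, with $|\mu'-\mu|\le\exp(-c\mu^{-\theta/2})$, at which \eqref{SH} has an exact $Q$-fold quasipattern $u$ on $\Gamma$ satisfying
\[
\sup_{\mathbb R^2}|u-\bar U|\le C\|u-\bar U\|_{\mathcal H_s}\le\exp(-c\mu^{-1/4}).
\]
One can take $\mu'=\mu$ if $\mu\notin\mathcal E$.
\end{corollary}

\begin{proof}
The terms of $\bar U$ with $n>n_0$ sum to $O(e^{-cn_0})$. For $n\le n_0$, extending the integral to infinity gives the corresponding term of $U_*$. The error is at most $2e^{-1/2K'\nu}(2\nu)^{4n+2}\|U^{(n)}\|_{\mathcal H_s}$, which is summable by the choice of $n_0$. Hence $\bar U-U_*$ is $O(\exp(-c\mu^{-1/4}))$.

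Choose $\mu'\notin\mathcal E$ in the same dyadic interval as $\mu$, within the stated distance. Since $\partial_\mu U_*=O(\mu^{-1/2})$, Theorem~\ref{main} gives the result.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{block}}\label{a:block}

Normalize $|\xi|_p=1$ and write $\delta=\delta_p(\xi)$. (If $|\xi|_p=0$ there is nothing to prove.) If $\delta\ge\mu^7$, the result follows from \eqref{Abound}. By Lemma~\ref{outer}, we may therefore assume that $\delta<\mu^7$ and $|p|\le K_0\sqrt{\mu_0}$. We shall show that $\partial_\mu A[\xi]\le-c\mu^4$.

For $j\le Q/2$, introduce amplitude and phase variables
\[
\alpha_j=(\xi_{k_j}+\xi_{-k_j})/\sqrt2,\qquad\phi_j=(\xi_{k_j}-\xi_{-k_j})/\sqrt2 .
\]
Put $X=\operatorname{diag}(2k_j\cdot p)$ and $y=|p|^2\le C\mu$. By \eqref{A} and parity,
\begin{align*}
A_{\alpha\alpha}&=X^2+y^2+\mu W_0+O(\mu^2),\qquad A_{\alpha\phi}=2yX+O(\mu^2|p|),\\
P:=A_{\phi\phi}&=X^2+y^2+\mathfrak m(\mu)+\mu^2Z(p)+O(\mu^3y).
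\end{align*}
Here $W_0$ has eigenvalues $2$ and $-2\gamma$, the matrix $Z$ is quadratic in $p$, and $\mathfrak m=A_{\phi\phi}(0)$ vanishes on $\mathcal P$. The remainders keep their size under $\mu\partial_\mu$.

Define $c_*=-Z_{jj}(k_j^\perp)$, where $k_j^\perp$ is a unit vector orthogonal to $k_j$. By symmetry this does not depend on $j$. The following facts are proved in Appendix~\ref{a:coef}.

\begin{lemma}\label{coef}
(a) If $Q=8$, then $\mathfrak m=0$ and $c_*>0$.

(b) If $Q=12$, then $\mathfrak m=\mu^2(\mathfrak m_0+O(\mu))$, with $\mathfrak m_0$ positive definite on the phases orthogonal to $\mathcal P$.

(c) If $Q=10$, then $\mathfrak m[\phi]=m_*\mu^4(1+O(\mu))\big(\sum(-1)^j\phi_j\big)^2$, with $m_*>0$ and $c_*<2\sqrt{m_*}$.
\end{lemma}

Put
\[
a=|\alpha|,\qquad b^2=|X\phi|^2+(y^2+\mu^2y)|\phi|^2+\mathfrak m[\phi].
\]
For $Q=8$ all phases belong to $\mathcal P$. So in all three cases $a+b\ge c\mu^2$.

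We may assume that $k_1$ minimizes $|k_j\cdot p|$. Let $\phi'$ collect the other components of $\phi$, so that $|p||\phi'|\le C|X\phi|$. Then
\begin{equation}\label{Z}
\mu^2Z[\phi]=-c_*\mu^2y|\phi|^2+O(\mu^2|p||\phi||X\phi|)=-c_*\mu^2y|\phi|^2+O(\mu b^2).
\end{equation}

Also $|A_{\alpha\phi}\phi|\le C\mu b$. The amplitude component of $A\xi$ has size at most $\delta$, and $W_0$ is invertible. Hence $\mu a\le C(\sqrt\mu\,|X\alpha|+\mu b)$, that is,
\begin{equation}\label{amp}
\mu a^2\le C(|X\alpha|^2+\mu b^2).
\end{equation}
Since $|A[\xi]|\le\delta\le C\mu^3(a+b)^2$, subtracting $A[\xi]$ gives
\begin{equation}\label{der}
\mu\partial_\mu A[\xi]=-|X\alpha|^2+(\mu\partial_\mu P-P)[\phi]+O(\mu^2a^2+\mu ab+\mu^3b^2).
\end{equation}

\emph{The case $Q=8$.} By \eqref{Z} and $c_*>0$, we have $(\mu\partial_\mu P-P)[\phi]\le-cb^2$. Then \eqref{amp} and \eqref{der} give $\mu\partial_\mu A[\xi]\le-c(\mu a^2+b^2)\le-c\mu^5$.

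\emph{The cases $Q=10,12$.} We first show that $P[\phi]\ge cb^2$. The vector $k_1$ is an integer combination of $k_2,\dots,k_{Q/2}$. Therefore $|\phi|\le C(|\phi'|+|\phi^\perp|)$, and
\[
\mu^2y|\phi|^2\le C\mu^2|X\phi|^2+C\mu^2y|\phi^\perp|^2 .
\]
The right side is a small multiple of $b^2$ if $Q=12$. The same is true if $Q=10$ and $y\le c'\mu^2$ with $c'$ small. In these cases $P[\phi]\ge b^2/2$.

If $Q=10$ and $y>c'\mu^2$, then $\mu^2|\phi|\le Cb$ and $\mu|\phi'|\le Cb$. So $\mathfrak m[\phi]=m_*\mu^4|\phi|^2+O(\mu b^2)$. Together with \eqref{Z} and Lemma~\ref{coef}(c), this gives
\[
P[\phi]=|X\phi|^2+(y^2-c_*\mu^2y+m_*\mu^4)|\phi|^2+O(\mu b^2)\ge cb^2 .
\]

Pairing $A\xi$ with its phase part now gives $cb^2\le C\mu ab+\delta$, so $b\le C\mu a$. Since $(\mu\partial_\mu P-P)[\phi]=O(b^2)$, \eqref{amp} and \eqref{der} give $\mu\partial_\mu A[\xi]\le-c\mu a^2\le-c\mu^5$. \qed

\section{Proof of Lemma~\ref{coef}}\label{a:coef}

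\paragraph{The coefficient $c_*$, for $Q=8,10$.}
In these cases there is no relation of even length at most $6$ among $k_1,\dots,k_{Q/2}$. So each $k\notin\K$ in the support of $U^{(0)3}$ has a unique form $k=\sum_{j\le Q/2}m_jk_j$ with $\sum|m_j|=3$. Its coefficient $\nu_k$ in $U^{(0)3}$ is $6$, $3$ or $1$, according as it involves three, two or one directions.

Off $\K$, and at leading order, $V$ maps the $j$th unit phase vector to $\mu m_j\nu_k/(\sqrt2\beta)$. The part of $P_{jj}$ of order $\mu^2$ that depends on $p$ is therefore
\[
-\frac{\mu^2}{2\beta^2}\sum_k\frac{m_j^2\nu_k^2}{D(k+p)} .
\]
Differentiating twice along $k_j^\perp$ and averaging over $j$, we obtain
\begin{equation}\label{cstar}
2Q\beta^2c_*=\sum_k\nu_k^2\Big(\frac{24g_k}{s_k^4}-\frac{4t_k}{s_k^3}\Big),
\end{equation}
where $s_k=|k|^2-1$, $t_k=\sum m_j^2$ and $g_k=\sum m_j^2(k\cdot k_j^\perp)^2$.

For $Q=8$, drop the terms $g_k\ge0$. The contributions are then as follows.
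\begin{itemize}
\item Eight vectors with $\nu_k=6$ have $s_k=2-2\sqrt2$. They contribute more than $6000$.
\item The other $24$ vectors with $\nu_k=6$ have $s_k\ge2$. They contribute at least $-1296$.
\item Sixteen vectors with $\nu_k=3$ have $s_k=4-2\sqrt2$. They contribute at least $-1800$.
\item The remaining $40$ vectors have $s_k\ge4$. They contribute at least $-91$.
\end{itemize}
Hence $c_*>0$. Also $\mathfrak m=0$, since all phases lie in $\mathcal P$. This proves (a).

For $Q=10$, classify the vectors with $\nu_k=6$ by the angular gaps between their three summands, in units of $36^\circ$. The last column below bounds the bracket in \eqref{cstar} from above.
\[
\begin{array}{c|c|r|c|c}
\text{gaps}&\text{number}&s_k&g_k&\text{bound}\\\hline
1,1,8&10&5.854&4.736&0.1\\
1,2,7&20&3.618&6.118&0.9\\
1,3,6&20&1.382&3.882&26\\
2,2,6&10&1.618&4.736&17\\
2,4,4&10&-0.618&0.264&95\\
3,3,4&10&-0.854&0.264&32
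\end{array}
\]
These vectors contribute at most $36\cdot1979$.

There are $20$ vectors $2k_i+k_j$ for each angle $\vartheta=36^\circ,72^\circ,108^\circ,144^\circ$ between $k_i$ and $k_j$. They have $s_k=4+4\cos\vartheta$ and $g_k=8\sin^2\vartheta$. Their brackets are at most $0.1$, $0.3$, $3$ and $195$. The vectors $3k_j$ contribute negatively. Thus
\begin{equation}\label{cup}
\beta^2c_*\le(36\cdot1979+9\cdot20\cdot199)/20<5400 .
\end{equation}

\paragraph{The matrix $\mathfrak m$.}
Equation \eqref{SH} is the gradient of the spatial mean of $\frac12((1+\Delta)u)^2-\frac\mu2u^2+\frac14u^4$. Formally eliminating the modes outside $\K$ gives a reduced energy, a function of $v=\sum z_je^{ik_j\cdot x}$ with $z_{j+Q/2}=\bar z_j$. The matrix $A(0)$ is its truncated Hessian at the critical point $z_j=z$, where $z^2=\mu/\beta+O(\mu^2)$. So $\mathfrak m[\phi]$ is the second derivative of the reduced energy along the curve $z_j=z\exp(it\phi_j/\sqrt2z)$.

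Let $\Lambda$ be multiplication by $1/D(k)$ off $\K$ and by $0$ on $\K$. At $\mu=0$, the terms of degree $6$ and $10$ in the reduced energy are
\[
-\tfrac12\ip{v^3}{\Lambda v^3}\qquad\text{and}\qquad-\ip{v}{(\Lambda v^3)^3}-\tfrac92\ip{Y}{\Lambda Y},\quad Y=v^2\Lambda v^3,
\]
where the brackets now denote the spatial mean of the product. All their coefficients are nonpositive. Only monomials of even degree and zero total wavevector occur.

For $Q=12$, the relations among the wavevectors are generated by two equilateral triangles. The monomials that depend on the phases first appear in degree $6$, and each of them contributes nonnegatively to $\mathfrak m_0$. The square of each triangle monomial has a strictly negative coefficient, coming from $k=0$. This proves (b).

For $Q=10$, the relations are generated by the pentagon $e_0+\dots+e_4=0$, where $e_i=k_{2i+1}$. Let $w_i$ be the amplitude of $e_i$. The first monomials that depend on the phases are $\prod w_i^2$ and its conjugate. If their coefficient is $-C_*$, then (c) holds with $m_*=4C_*/\beta^4$, and it remains to bound $C_*$ from below.

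In $\ip Y{\Lambda Y}$, keep only the ten wavevectors $k=e_i-e_j$ with $e_i,e_j$ adjacent. For these, $1/D(k)>6.85$. The coefficient of $w_0^2w_2w_3w_4$ in $Y_{e_0-e_1}$ is at least
\[
\frac6{D(2e_0+e_2)}+\frac6{D(2e_0+e_3)}+\frac{12}{D(e_0+e_2+e_3)}+\frac{12}{D(e_0+e_2+e_4)} .
\]
This exceeds $12\cdot1.71+24\cdot2.61>83$. By symmetry, the same bound holds for the complementary monomial in $Y_{e_1-e_0}$, and for the other nine wavevectors. Hence
\[
C_*>\tfrac92\cdot10\cdot6.85\cdot83^2>2.12\cdot10^6,\qquad2\beta^2\sqrt{m_*}=4\sqrt{C_*}>5800 .
\]
Comparison with \eqref{cup} proves (c). \qed

\end{document}
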